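\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fset}{\mathbb{F}}

\begin{document}

\title{{\bf Large Nearly Orthogonal Sets over Finite Fields:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of non-self-orthogonal vectors is $k$-nearly orthogonal if among any $k+1$ of them some two are orthogonal. Haviv, Mattheus, Milojevi\'c, and Wigderson showed that if $\Fset$ has characteristic $p>0$ and $d \geq k \geq 2$, then $\Fset^d$ contains such a set of size at least $d^{\delta \cdot k/\log k}$, where $\delta = \delta(p)>0$. They also obtained a bipartite version, and a version that asks for $\ell+1$ pairwise orthogonal vectors. We give a short, self-contained proof of these results and of their multipartite generalization by Nenadov and Verlinde, for the full range of parameters and with an explicit $\delta$. The spectral estimates and hypergraph containers of the earlier proofs are replaced by one elementary lemma on the inner products of random vectors.
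\end{abstract}

\section{Introduction}

Let $\Fset$ be a field, and equip $\Fset^d$ with the form $\langle u,v \rangle = \sum_{i=1}^{d} u_i v_i$. We call $u$ and $v$ orthogonal if $\langle u,v \rangle = 0$, and we call $u$ non-self-orthogonal if $\langle u,u \rangle \neq 0$. For $k \geq \ell \geq 1$, a $(k,\ell)$-nearly orthogonal set is a set of non-self-orthogonal vectors in which one can find $\ell+1$ pairwise orthogonal vectors among any $k+1$. We write $\alpha(d,k,\ell,\Fset)$ for the maximum size of such a set in $\Fset^d$. Logarithms are binary, and $[n] = \{1,\ldots,n\}$.

Pairwise orthogonal vectors that are non-self-orthogonal are linearly independent, so there are at most $d$ of them. The Erd\H{o}s--Szekeres bound on Ramsey numbers~\cite{ES} therefore gives $\alpha(d,k,1,\Fset) < \binom{d+k}{k}$ over every field.

The question of estimating $\alpha(d,k,1,\R)$ goes back to Erd\H{o}s. Alon and Szegedy~\cite{AS} used random tensor products to show that $\alpha(d,k,\ell,\R) \geq d^{\Omega(\log k/\log\log k)}$ for fixed $\ell$. Balla~\cite{Balla} obtained a bound of the same form for a bipartite variant. Its extremal function $\beta(d,k,\Fset)$ is the maximum size of a set $\calA$ of non-self-orthogonal vectors in $\Fset^d$ such that $A_1 \times A_2$ contains an orthogonal pair whenever $A_1$ and $A_2$ are $(k+1)$-subsets of $\calA$, disjoint or not.

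Over finite fields, the problem arose in work of Codenotti, Pudl\'ak, and Resta~\cite{CPR} on circuit complexity. In characteristic $p$, Chawin and Haviv~\cite{CH} proved that $\beta(d,k,\Fset) \geq d^{\Omega(k^{1/(p-1)}/\log k)}$ for $d \geq k^{1/(p-1)}$. Haviv, Mattheus, Milojevi\'c, and Wigderson~\cite{HMMW} raised the exponent to $\Omega(k/\log k)$ for every fixed $p$ and all $d \geq k$, and proved the same for $\alpha(d,k,\ell,\Fset)$ with $\ell$ fixed. Their argument starts from the eigenvalues of the orthogonality graph of $\Fset_p^t$. It treats $\beta$ by adapting a counting method of Alon and R\"odl~\cite{AR}, and treats $\alpha$ by combining clique counts in pseudo-random graphs with hypergraph containers~\cite{BMS,ST}. Nenadov and Verlinde~\cite{NV} later derived both results from a single multipartite statement. Their proof uses the same eigenvalues, a clique count based on the expander mixing lemma, and an iterated application of an asymmetric container lemma.

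\subsection{Our Contribution}

We give an elementary proof of the two main theorems of~\cite{HMMW}. They are stated here with the explicit constants that the proof supplies.

\begin{theorem}\label{thm:beta}
Let $\Fset$ be a field of characteristic $p>0$, and put $\delta = 1/(256p)$. Then for all integers $d \geq k \geq 2$,
\[ \beta(d,k,\Fset) \geq d^{\delta \cdot k/\log k}. \]
\end{theorem}

\begin{theorem}\label{thm:alpha}
Let $\Fset$ be a field of characteristic $p>0$, let $\ell \geq 1$ be an integer, and put $\delta = \frac{1}{16} \cdot (\ell+1)^{-4} \cdot p^{-\binom{\ell+1}{2}}$. Then for all integers $d \geq k \geq \max(\ell,2)$,
\[ \alpha(d,k,\ell,\Fset) \geq d^{\delta \cdot k/\log k}. \]
\end{theorem}

Both are special cases of Theorem~\ref{thm:general}, which is the multipartite theorem of~\cite{NV} with an explicit constant. Its proof uses no eigenvalues or containers, and relies on no outside result.

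As in~\cite{CH,HMMW,NV}, the set is built by the random tensor product construction of Alon and Szegedy~\cite{AS}. The simplification lies in the analysis. Take $s$ random vectors in dimension at least $2s$. We show that any list of $\binom{s}{2}$ values occurs as their inner products with probability at most $(2p)^s$ times its probability under the uniform distribution. If the inner products were uniform and independent, the orthogonal pairs would form a binomial random graph, which lacks the required clique with probability $2^{-\Omega(s^2)}$. This absorbs the factor $(2p)^s$, and a union bound, as in Erd\H{o}s's lower bound on Ramsey numbers~\cite{Erdos}, finishes the proof.

The comparison with the uniform distribution is proved by choosing a basis first and placing the remaining vectors in its span. This way of counting is known. Conlon and Ferber~\cite{CF} used it for sets of pairwise orthogonal vectors, and Brada\v{c}~\cite[Section~3]{Bradac} used a variant of it. Ramsey graphs defined by inner products of random binary vectors appear already in work of Pudl\'ak, R\"odl, and Savick\'y~\cite{PRS}. Linear algebra also underlies the case $p=2$ in~\cite{CH}, where a nonzero inner product has only one possible value. Our observation is that, for every $p$, the count is accurate enough to be summed over all the unwanted lists of inner products, so that nothing need be known about the structure of the sets of vectors that realize them.

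The argument does not remove the factor $\log k$ that separates the exponent from that of the upper bound when $d$ is much larger than $k$.

\section{Inner Products of Random Vectors}\label{sec:random}

Fix a prime $p$. From now on, a \emph{random vector} of $\Fset_p^t$ means one chosen uniformly among the non-self-orthogonal vectors. As noted in~\cite{HMMW}, there are at least $p^{t-1}$ of these, since changing the last entry of $v$ from $0$ to $1$ changes $\langle v,v \rangle$. Hence a random vector $v$ satisfies
\begin{equation}\label{eq:affine}
\Pr[v \in W] \leq p^{1-j} \quad \text{for every affine subspace $W$ of codimension at least $j$.}
\end{equation}

\subsection{Prescribed Inner Products}

\begin{lemma}\label{lemma:gram}
Let $v_1,\ldots,v_s$ be independent random vectors of $\Fset_p^t$, where $t \geq 2s$. Then for any values $a_{xy} \in \Fset_p$,
\[ \Pr\big[\langle v_x,v_y \rangle = a_{xy} \text{ for all } 1 \leq x<y \leq s\big] \leq (2p)^s \cdot p^{-\binom{s}{2}}. \]
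\end{lemma}

\begin{proof}
For $I \subseteq [s]$, let $\calE_I$ be the event that all the equalities hold and that $(v_x)_{x \in I}$ is a basis of the span of $v_1,\ldots,v_s$. The event in the lemma is the union of these $2^s$ events.

Fix $I$, and reveal the vectors one at a time, starting with those indexed by $I$. Suppose that $j<s$ vectors have been revealed and that $\calE_I$ is still possible. Then $\calE_I$ confines the next vector to an affine subspace of codimension at least $j$, determined by the revealed vectors:
\begin{itemize}
\item If $j<|I|$, the $j$ revealed vectors are linearly independent, and the next vector must have a prescribed inner product with each of them.
\item If $j \geq |I|$, the next vector must lie in the span of $(v_x)_{x \in I}$, whose codimension is $t-|I| \geq s > j$.
\end{itemize}
By~\eqref{eq:affine}, we get $\Pr[\calE_I] \leq \prod_{j=0}^{s-1} p^{1-j} = p^s \cdot p^{-\binom{s}{2}}$. Summing over $I$ proves the lemma.
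\end{proof}

\subsection{Orthogonal Transversals}

An \emph{orthogonal transversal} of $h$ lists (or sets) of vectors is a choice of one vector from each, such that the $h$ chosen vectors are pairwise orthogonal.

\begin{corollary}\label{cor:transversal}
Let $h \geq 2$ be an integer, and put $c = h^{-4} \cdot p^{-\binom{h}{2}}$. Let $s$ be a positive multiple of $h^2$, and let $t \geq 2s$. Consider $h$ lists of length $s/h$ whose $s$ entries are independent random vectors of $\Fset_p^t$. The probability that they have no orthogonal transversal is at most $(2p)^s \cdot 2^{-c s^2}$.
\end{corollary}

\begin{proof}
Write $s = h^2 q$, and index the entries by $[h] \times [hq]$, the first coordinate specifying the list. We use the standard packing of cliques by arithmetic progressions. For $a,b \in [q]$, define the \emph{line}
\[ L_{a,b} = \{ (i,\, a+(i-1)b) \mid i \in [h] \} \subseteq [h] \times [hq]. \]
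Each line selects one entry from every list. Two points of $L_{a,b}$ determine $a$ and $b$, so no pair of indices lies in two of the $q^2$ lines.

Call a labeling of the $\binom{s}{2}$ pairs of indices by elements of $\Fset_p$ \emph{bad} if every line contains a pair with a nonzero label. In a uniformly random labeling, each line receives only zero labels with probability $\varepsilon = p^{-\binom{h}{2}}$, independently of the other lines. The number of bad labelings is therefore
\[ (1-\varepsilon)^{q^2} \cdot p^{\binom{s}{2}} \leq 2^{-\varepsilon q^2} \cdot p^{\binom{s}{2}} = 2^{-cs^2} \cdot p^{\binom{s}{2}}. \]
If the lists have no orthogonal transversal, then the inner products of their entries form a bad labeling. By Lemma~\ref{lemma:gram}, each labeling arises with probability at most $(2p)^s \cdot p^{-\binom{s}{2}}$, and the bound follows.
\end{proof}

\section{Nearly Orthogonal Sets over Finite Fields}\label{sec:main}

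We now turn to the multipartite statement.

\begin{theorem}\label{thm:general}
Let $p$ be a prime, let $h \geq 2$ be an integer, and put $\delta = \frac{1}{16} \cdot h^{-4} \cdot p^{-\binom{h}{2}}$. For all integers $d \geq k \geq 2$, there is a set $\calA \subseteq \Fset_p^d$ of non-self-orthogonal vectors with $|\calA| \geq d^{\delta \cdot k/\log k}$, such that any sets $A_1,\ldots,A_h \subseteq \calA$ of size at least $\max(k,h)$, disjoint or not, have an orthogonal transversal.
\end{theorem}

Every field of characteristic $p$ contains $\Fset_p$, so the case $h=2$ gives Theorem~\ref{thm:beta}. For Theorem~\ref{thm:alpha}, take $h=\ell+1$ and let $A_1,\ldots,A_h$ all be the same set of $k+1 \geq \max(k,h)$ vectors. The members of an orthogonal transversal are distinct, because none of them is self-orthogonal. Taking $A_2 = \cdots = A_h$ shows that the same set $\calA$ has the bipartite property as well, so we also recover the simultaneous statement~\cite[Theorem~3.1]{HMMW}.

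\subsection{Proof of Theorem~\ref{thm:general}}

The tensor product $v^{(1)} \otimes \cdots \otimes v^{(m)}$ of $m$ vectors of $\Fset_p^k$ is the vector of $\Fset_p^{k^m}$ whose entries are the products $v^{(1)}_{i_1} \cdots v^{(m)}_{i_m}$ for $(i_1,\ldots,i_m) \in [k]^m$. Expanding the right-hand side shows that
\begin{equation}\label{eq:tensor}
\langle u^{(1)} \otimes \cdots \otimes u^{(m)},\, v^{(1)} \otimes \cdots \otimes v^{(m)} \rangle = \prod_{j=1}^{m} \langle u^{(j)}, v^{(j)} \rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\delta k \leq \log k$, let $\calA$ be the standard basis of $\Fset_p^d$. It is large enough, and from $h$ of its subsets, each of size at least $h$, one can greedily pick distinct, and thus pairwise orthogonal, vectors. So assume that $\delta k > \log k \geq 1$. Then
\begin{equation}\label{eq:k}
\max(2p,\,2h^2) < 1/\delta < k < 2^{\delta k}.
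\end{equation}
Let $s$ be the largest multiple of $h^2$ not exceeding $k/2$, and put
\[ m = \lfloor \log d/\log k \rfloor \geq 1, \qquad n = \lfloor 2^{3\delta k m} \rfloor. \]
We have $k/4 \leq s \leq k/2$ by~\eqref{eq:k}, and $k^m \leq d \leq k^{2m}$. Since $c = 16\delta$, the probability in Corollary~\ref{cor:transversal}, applied with $t=k$, is at most
\begin{equation}\label{eq:factor}
\big(2p \cdot 2^{-16\delta s}\big)^s \leq \big(2p \cdot 2^{-4\delta k}\big)^s < 2^{-3\delta k s}.
\end{equation}

Choose independent random vectors $v_x^{(j)}$ of $\Fset_p^k$ for $x \in [n]$ and $j \in [m]$, and define
\[ w_x = v_x^{(1)} \otimes \cdots \otimes v_x^{(m)}, \qquad \calA = \{ w_x \mid x \in [n] \}. \]
By~\eqref{eq:tensor}, every $w_x$ is non-self-orthogonal. Padding with zeros, we regard $\calA$ as a subset of $\Fset_p^d$.

Say that a tuple $(I_1,\ldots,I_h)$ of pairwise disjoint $(s/h)$-subsets of $[n]$ \emph{fails} if the lists $(w_x)_{x \in I_1},\ldots,(w_x)_{x \in I_h}$ have no orthogonal transversal. In that case, by~\eqref{eq:tensor}, for every $j \in [m]$ the lists $(v_x^{(j)})_{x \in I_1},\ldots,(v_x^{(j)})_{x \in I_h}$ have none either. These $m$ events are independent, so by~\eqref{eq:factor} a given tuple fails with probability less than $2^{-3\delta k s m} \leq n^{-s}$. There are at most $n^s$ tuples, so we may fix an outcome in which no tuple fails.

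Let $A_1,\ldots,A_h \subseteq \calA$ have size at least $k \geq s$. Greedily choose pairwise disjoint subsets $A_i' \subseteq A_i$ of size $s/h$, and pick one index for each of their vectors. The resulting tuple does not fail, so $A_1,\ldots,A_h$ have an orthogonal transversal.

Finally, no vector occurs $s$ or more times among $w_1,\ldots,w_n$. Otherwise, as that vector is non-self-orthogonal, splitting $s$ of its indices into $h$ equal parts would give a failing tuple. Using $2s \leq k < 2^{\delta k m}$, we conclude that
\[ |\calA| \geq \frac{n}{s} \geq \frac{2^{3\delta k m}}{2s} \geq 2^{2\delta k m} = \big(k^{2m}\big)^{\delta \cdot k/\log k} \geq d^{\delta \cdot k/\log k}. \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
N.~Alon and V.~R\"odl.
Sharp bounds for some multicolor Ramsey numbers.
{\em Combinatorica}, 25:125--141, 2005.

\bibitem{AS}
N.~Alon and M.~Szegedy.
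Large sets of nearly orthogonal vectors.
{\em Graphs Combin.}, 15:1--4, 1999.

\bibitem{Balla}
I.~Balla.
Orthonormal representations, vector chromatic number, and extension complexity.
{\em Bull. Lond. Math. Soc.}, 56, 2024.

\bibitem{BMS}
J.~Balogh, R.~Morris, and W.~Samotij.
Independent sets in hypergraphs.
{\em J. Amer. Math. Soc.}, 28:669--709, 2015.

\bibitem{Bradac}
D.~Brada\v{c}.
Off-diagonal Ramsey numbers.
arXiv:2605.28793, 2026.

\bibitem{CH}
D.~Chawin and I.~Haviv.
Nearly orthogonal sets over finite fields.
In {\em 40th International Symposium on Computational Geometry (SoCG 2024)}, LIPIcs 293, pages 39:1--39:11, 2024.

\bibitem{CPR}
B.~Codenotti, P.~Pudl\'ak, and G.~Resta.
Some structural properties of low-rank matrices related to computational complexity.
{\em Theoret. Comput. Sci.}, 235:89--107, 2000.

\bibitem{CF}
D.~Conlon and A.~Ferber.
Lower bounds for multicolor Ramsey numbers.
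{\em Adv. Math.}, 378:107528, 2021.

\bibitem{Erdos}
P.~Erd\H{o}s.
Some remarks on the theory of graphs.
{\em Bull. Amer. Math. Soc.}, 53:292--294, 1947.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
{\em Compos. Math.}, 2:463--470, 1935.

\bibitem{HMMW}
I.~Haviv, S.~Mattheus, A.~Milojevi\'c, and Y.~Wigderson.
Larger nearly orthogonal sets over finite fields.
{\em Discrete Math.}, 348(4):114373, 2025. arXiv:2404.01057.

\bibitem{NV}
R.~Nenadov and L.~Verlinde.
Multipartite nearly orthogonal sets over finite fields.
arXiv:2411.07549, 2024.

\bibitem{PRS}
P.~Pudl\'ak, V.~R\"odl, and P.~Savick\'y.
Graph complexity.
{\em Acta Inform.}, 25:515--535, 1988.

\bibitem{ST}
D.~Saxton and A.~Thomason.
Hypergraph containers.
{\em Invent. Math.}, 201:925--992, 2015.

\end{thebibliography}

\end{document}
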